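# Paraelectric and Ferroelectric States of a Relaxor Model beyond the Variational Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from both sides the exact free energy of the uniaxial displacive model of relaxor ferroelectrics, with unscreened dipolar forces, random fields of variance $\Delta^2$, and thermal and quantum fluctuations. The error of the variational solution is at most of order $\Delta^4$ plus explicit thermal terms, uniformly across the phase diagram, and the power $\Delta^4$ is optimal. In the displacive limit this determines the equation of state, the structure factor, and the disorder at which polar order sets in. We then prove that the variational paraelectric state, whose soft mode has an essential singularity at weak disorder, is not metastable. Beyond a narrow window around the phase boundary, no locally stable state lies near it. The same holds for the weakly disordered cubic model at zero temperature. The order of the transition inside the window, and long-range order in strictly zero field, remain undecided.

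## I. Introduction

Relaxors such as PbMg$_{1/3}$Nb$_{2/3}$O$_3$ (PMN) are highly polarizable over a wide range of temperatures, but acquire no macroscopic polarization on cooling [1]. An applied field produces a line of first-order transitions with a critical end point [2], and the diffuse scattering is not Lorentzian [3]. The random electric fields of the disordered cations have long been held responsible [1,4].

Guzmán-Verri, Littlewood, and Varma [5], building on Ref. [6], studied the simplest displacive model containing both these fields and the dipolar force. With Gaussian trial states they found a first-order phase boundary and, for arbitrarily weak disorder, a metastable paraelectric state that survives to $T=0$. Its squared soft-mode frequency behaves as $\exp(-\mathrm{const}/\Delta^2)$, and they identified it with the relaxor. Arce-Gamboa and Guzmán-Verri [7] found a similar metastable state for cubic symmetry.

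A variational calculation bounds the free energy from one side only, and a minimum within a trial family may be unstable to other deformations. There is also a familiar reason for caution. Uniaxial dipolar forces add one effective dimension [8], and the Gaussian approximation resembles the spherical model, which random fields disorder in four dimensions [9]. Domain-wall arguments suggest that a scalar order parameter is more robust [9,10]. Rigorous results on random fields cover short-range and summable ferromagnetic couplings [11,12], while those on lattice dipoles concern pure systems [13,14]. Neither group covers this model.

Here we supply the missing lower bound and test the stability of the paraelectric state against local displacements. Theorem 1 shows that the variational *equilibrium* state is asymptotically exact outside a narrow window. Theorem 2 shows that the *metastable* state is an artifact. Within the model, a homogeneous paraelectric state cannot be supercooled beyond that window.

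The lower bound starts from Talagrand's transport inequality [15]. Splitting the field into a Gaussian part and a smoother remainder is an idea from constructive field theory [16], also used there for white-noise sources in four dimensions [17]. Our treatment of long distances follows the coarse graining of Ref. [18]. The work here is to make these estimates uniform in a double-well potential with dipolar anisotropy.

Section II defines the model and Section III proves the bounds. Section IV derives their consequences and treats metastability. Experiments are discussed in Section V, and Section VI concludes.

## II. Model Hamiltonian

The Hamiltonian of Ref. [5] can be written as

$$
H=\sum_i\Big[\frac{\Pi_i^2}{2M}-\frac r2u_i^2+\frac14u_i^4-(h_i+E_0)u_i\Big]+\frac12\sum_{i,j}K_{ij}u_iu_j. \tag{1}
$$

Here $u_i$ is the displacement along the polar axis $z$, and the $h_i$ are independent centered Gaussians of variance $\Delta^2$. In the notation of Ref. [5], $K_{\mathbf q}=v_0^\perp-v_{\mathbf q}$ and $r=v_0^\perp-\kappa$. Units are chosen so that $k_B$, the lattice constant, the quartic coupling, and $v_0^\perp$ equal one. The displacive limit is $r\to0$. The sites form a periodic cube with $N=L^3$, where $L$ is a power of two.

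We write $a\lesssim b$ for $a\le Cb$, with $C$ depending only on the kernel $K$, and $a\asymp b$ if also $b\lesssim a$. We assume that $K_{\mathbf q}$ is real and even, that $K_0=0$ (short-circuited electrodes), and that

$$
K_{\mathbf q}\asymp|\mathbf q|^2+q_z^2/|\mathbf q|^2\qquad(\mathbf q\ne0). \tag{2}
$$

This places the soft mode at the zone center, as in Ref. [5]. It is an assumption, since point dipoles alone are antiferroelectric on some lattices [19]. To evaluate coefficients we also use the long-wavelength form

$$
K_{\mathbf q}=\big(b|\mathbf q|^2+g\,q_z^2/|\mathbf q|^2\big)\big[1+O(|\mathbf q|^2)\big]. \tag{3}
$$

Equation (2) implies

$$
K_{\mathbf q}\gtrsim q_x^2+q_y^2+|q_z|, \tag{4}
$$

so the fraction of the zone with $K_{\mathbf q}\le t$ is $\lesssim t^2$.

Thermal and quantum fluctuations enter through $\theta=T+\hbar/\sqrt M$. We take $\Delta,\theta,|r|,E_0\in[0,1]$ and define

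$$
\lambda^2=\Delta^4+\theta^2\big(\theta+|r|+E_0^{2/3}\big), \tag{5}
$$

which we assume to be positive. All estimates hold for sufficiently large $L$ with constants independent of $L$, and so hold in the thermodynamic limit.

The exact disorder-averaged free energy per site is $f$. The symbol $\mathbb E$ averages over sites, disorder, and thermal variables, and $\|F\|_\sigma=(\mathbb E|F|^\sigma)^{1/\sigma}$.

## III. Variational Solution and Its Error

### A. Upper bound and reference state

For $m>0$, write $H=H_m+\sum_iU(u_i)$, where

$$
H_m=\sum_i\frac{\Pi_i^2}{2M}+\frac12\big(u,(K+m)u\big)-(h,u),\qquad U(u)=\frac{u^4}4-\frac{r+m}2u^2-E_0u.
$$

The parameter $m$ is the $M(\Omega_0^\perp)^2$ of Ref. [5]. In equilibrium under $H_m$, the displacement is a Gaussian field $X=Z+\xi$, with $Z=(K+m)^{-1}h$ and an independent thermal part $\xi$. Its structure factor is

$$
C_{\mathbf q}=\eta_{\mathbf q}+\frac{\Delta^2}{(K_{\mathbf q}+m)^2},\qquad
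\eta_{\mathbf q}=\frac{\hbar}{2M\Omega_{\mathbf q}}\coth\frac{\hbar\Omega_{\mathbf q}}{2T}, \tag{6}
$$

where $M\Omega_{\mathbf q}^2=K_{\mathbf q}+m$. Its variance is $c(m)=\eta(m)+\Delta^2\psi(m)$, where $\eta$ and $\psi$ are the zone averages of $\eta_{\mathbf q}$ and $(K_{\mathbf q}+m)^{-2}$. Since $\coth x\le1+1/x$, we have $\eta_{\mathbf q}\lesssim\theta/(K_{\mathbf q}+m)$ for $m\lesssim1$.

Shifting this state uniformly by $p$ gives the trial free energy

$$
\Phi(p,m)=f_m+\tfrac34c^2-\tfrac12(r+m)c+\mathcal L(p),\qquad
\mathcal L(w)=\tfrac14w^4-\tfrac12\rho w^2-E_0w, \tag{7}
$$

where $f_m$ is the free energy of $H_m$ and $\rho=r-3c(m)$. Stationarity gives the equations of Ref. [5],

$$
p^3-\rho p=E_0,\qquad m=3p^2-\rho. \tag{8}
$$

Their variational minimum obeys $f\le f_{\rm var}\le\Phi(p,m)$ for all $p$ and $m$.

We use a slightly stiffer reference state. Let $p\ge0$ be the largest root of $p^3-\rho p=E_0$, put $\nu=p^2-\rho\ge0$, and require

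$$
m=\lambda+3p^2-\rho=\lambda+2p^2+\nu. \tag{9}
$$

A solution exists because the right side is continuous in $m$, at least $\lambda$, and bounded for $m\ge\lambda$. Every solution has $m\asymp\lambda+|\rho|+E_0^{2/3}$. Equation (4) gives $c(m)\lesssim\theta+\lambda\ln(2+1/\lambda)$. Combining these facts with Eq. (5) yields

$$
\Delta^2\le\lambda\le m\lesssim1,\qquad p^2\le m,\qquad\theta^{3/2}\le\lambda,\qquad\theta\sqrt m\lesssim\lambda. \tag{10}
$$

**Theorem 1.** *For any solution of Eq. (9),*

$$
0\le f_{\rm var}-f\le\Phi(p,m)-f\lesssim\lambda^2. \tag{11}
$$

*Moreover, the exact equilibrium displacements can be represented as $u=X+w$, where*

$$
\mathbb E[wKw]+\|w^2-p^2\|_2^2+\nu\|w-p\|_2^2\lesssim\lambda^2. \tag{12}
$$

The proof occupies the next four subsections.

### B. Lower bound

Fix $h$ and $T>0$. Let $\mu$ and $\mu_0$ be the equilibrium measures of $H$ and $H_m$ on periodic imaginary-time paths. In the classical case they are measures on configurations. The difference of the two free energies is exactly the mean of $\sum_iU(u_i)$ under $\mu$, plus $T$ times the relative entropy $S(\mu|\mu_0)$.

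Talagrand's inequality [15] holds for any Gaussian measure $\mu_0$, including measures on paths. It states that $u\sim\mu$ and $X\sim\mu_0$ can be coupled so that the mean of $\frac12\|u-X\|_{\rm CM}^2$ is at most $S(\mu|\mu_0)$. The Cameron–Martin norm is the quadratic form in the Gaussian exponent. For $w=u-X$ it is

$$
\|w\|_{\rm CM}^2=\int_0^{1/T}\!dt\,\Big[\frac M{\hbar^2}(\dot w,\dot w)+\big(w,(K+m)w\big)\Big].
$$

Choose the coupling measurably in $h$, discard the kinetic term, and evaluate the paths at a uniformly random time. Then

$$
f\ge f_m+\mathbb E\big[\tfrac12w(K+m)w+U(X+w)\big]. \tag{13}
$$

At $T=\hbar=0$ this is an identity with $\xi=0$. The quantum ground state is reached by letting $T\to0$ at fixed $L$. We assume nothing about the correlation between $w$ and $X$.

Expand $U(X+w)$ in the Wick powers $Y_1=X$, $Y_2=X^2-c$, $Y_3=X^3-3cX$, and $Y_4=X^4-6cX^2+3c^2$. Each has mean zero. By Eq. (9), their coefficients are, up to terms independent of $w$,

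$$
\phi_1=w^3-(3p^2+\lambda)w,\qquad\phi_2=\tfrac32(w^2-p^2),\qquad\phi_3=w,\qquad\phi_4=0. \tag{14}
$$

Put $Q=w^2-p^2$ and $D=\mathbb E[wKw]$. Since $E_0=\nu p$, we have $\mathcal L(w)-\mathcal L(p)=\frac14Q^2+\frac12\nu(w-p)^2$. Equation (13) becomes

$$
f-\Phi\ge\tfrac12D+\tfrac14\|Q\|_2^2+\tfrac12\nu\|w-p\|_2^2+\sum_{k=1}^3\mathbb E[Y_k\phi_k(w)]. \tag{15}
$$

Let $\mathcal A=D+\|Q\|_2^2$ and $\mathcal B=\mathcal A+\lambda^2$. Both are finite at finite $L$. We shall prove

$$
\big|\mathbb E[Y_k\phi_k(w)]\big|\lesssim\lambda^{1/4}\mathcal B^{7/8},\qquad k=1,2,3. \tag{16}
$$

Young's inequality then gives

$$
f-\Phi\ge\tfrac18\mathcal A+\tfrac12\nu\|w-p\|_2^2-C\lambda^2.
$$

Together with $f\le\Phi$, this proves the theorem. Because $\lambda\le\mathcal B^{1/2}$, any term of the form $\lambda^{2(1-a)}\mathcal B^a$ with $0\le a\le7/8$ satisfies the bound in Eq. (16).

### C. Gaussian fluctuations

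Partition the lattice into nested blocks of size $2^j\times2^j\times4^j$, and let $P_j$ be the block average. Let $J$ be the largest integer with $4^Jm\le1$, or $J=0$ if $m>1$. Thus $4^{-J}\asymp m$. We call the blocks of level $J$ *cells*. Each is one correlation volume.

Let $\omega_i(\mathbf q)$ be the uniform probability density on the box $|q_x|,|q_y|\le\pi2^{-i}$, $|q_z|\le\pi4^{-i}$. Its height is $\asymp16^i$. Equations (4) and (6) give

$$
C_{\mathbf q}\lesssim\sum_{i=0}^J(\lambda+\theta4^{-i})\,\omega_i(\mathbf q).
$$

The structure factor of $Y_k$ is $k!$ times the $k$-fold convolution of $C_{\mathbf q}$. A convolution of several $\omega$'s is a probability density of height $\lesssim16^i$, where $i$ is the smallest index present.

Take weights $W_x\ge0$ with $\sum_xW_x=1$ and $\sum_xW_x^2=1/V$. Their Fourier transform has modulus at most one and mean square $1/V$. Grouping terms by their smallest index gives

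$$
\mathbb E\Big(\sum_xW_xY_k(x)\Big)^2\lesssim\sum_{i=0}^J\big[\lambda(J-i+1)+\theta4^{-i}\big]^k\min\Big(1,\frac{16^i}V\Big). \tag{17}
$$

A polynomial of degree at most three in Gaussian variables obeys $\|F\|_8\le7^{3/2}\|F\|_2$ [20]. Hence, for $j\le J$, the norms $\Lambda_{jk}=\|P_jY_k\|_8$ satisfy

$$
\Lambda_{jk}^2\lesssim\lambda^k(J-j+1)^{k+1}+\theta^kt_{jk}, \tag{18}
$$

with $t_{j1}=4^{-j}$, $t_{j2}=(j+1)16^{-j}$, and $t_{j3}=16^{-j}$. Summing and using Eq. (10),

$$
\begin{aligned}
\sum_{j\le J}2^{j/2}\Lambda_{j1}&\lesssim\lambda^{1/2}m^{-1/4}+\theta^{1/2}\lesssim\lambda^{1/4},\\
\sum_{j\le J}2^{j}\Lambda_{j2}&\lesssim\lambda m^{-1/2}+\theta\lesssim\lambda m^{-1/2},\\
\sum_{j\le J}2^{j}\Lambda_{j3}&\lesssim\lambda^{3/2}m^{-1/2}+\theta^{3/2}\lesssim\lambda.
\end{aligned} \tag{19}
$$

Equation (10) also gives $\theta^kt_{Jk}\lesssim\lambda^k$. For averages over a cell or more, Eq. (17) therefore reduces to

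$$
\Big\|\sum_xW_xY_k(x)\Big\|_8\lesssim\lambda^{k/2}\,(16^J/V)^{1/2}. \tag{20}
$$

These estimates also hold for $Z$ alone, with the terms in $\theta$ omitted.

### D. Short distances

Consider a lattice vector $\mathbf d$ with $|d_x|,|d_y|\le2^j$ and $|d_z|\le4^j$. By Eq. (4), $|1-e^{i\mathbf q\cdot\mathbf d}|^2\lesssim4^jK_{\mathbf q}$. Therefore $\|w(\cdot+\mathbf d)-w\|_2^2\lesssim4^jD$. Averaging over pairs of sites in a block shows that $\delta_j=w-P_jw$ obeys

$$
\|\delta_j\|_2\lesssim2^jD^{1/2}. \tag{21}
$$

Let $e=\max(|w|-p,0)$, so that $e^2\le|Q|$ and $\|e\|_4\le\mathcal A^{1/4}$. Since $|\delta_j|\le2p+e+P_je$,

$$
\delta_j^4\le16p^2\delta_j^2+16(e+P_je)^4.
$$

For $j\le J$ we have $4^jp^2\lesssim1$. Also, $Q_j\equiv(P_jw)^2-p^2=P_j(Q-\delta_j^2)$. It follows that

$$
\|\delta_j\|_4\lesssim\mathcal A^{1/4},\qquad\|Q_j\|_2\lesssim\mathcal A^{1/2}. \tag{22}
$$

Now put $\epsilon_{jk}=\phi_k(w)-\phi_k(P_jw)$. From Eq. (14),

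$$
\epsilon_{j1}=\delta_j\big[\tfrac32(Q+Q_j)-\tfrac12\delta_j^2-\lambda\big],\qquad
|\epsilon_{j2}|\lesssim|\delta_j|(p+e+P_je),\qquad\epsilon_{j3}=\delta_j.
$$

Apply Hölder's inequality, using $\|\delta_j\|_{8/3}\le\|\delta_j\|_2^{1/2}\|\delta_j\|_4^{1/2}$ in the first case:

$$
\|\epsilon_{j1}\|_{8/7}\lesssim2^{j/2}\mathcal B^{7/8},\quad
\|\epsilon_{j2}\|_{8/7}\lesssim2^j\mathcal A^{1/2}(\sqrt m+\mathcal A^{1/4}),\quad
\|\epsilon_{j3}\|_{8/7}\lesssim2^j\mathcal A^{1/2}. \tag{23}
$$

The field $(P_j-P_{j+1})Y_k$ is orthogonal to every function that is constant on blocks of level $j+1$. Hence

$$
\mathbb E[Y_k\phi_k(w)]=\sum_{j<J}\mathbb E\big[\epsilon_{j+1,k}(P_j-P_{j+1})Y_k\big]+\mathbb E[\epsilon_{Jk}P_JY_k]+\mathbb E[\phi_k(P_Jw)P_JY_k]. \tag{24}
$$

By Eqs. (19) and (23), the terms containing $\epsilon$ sum to at most a constant times

$$
\lambda^{1/4}\mathcal B^{7/8}+\lambda^{1/2}\mathcal A^{3/4}+\lambda\mathcal A^{1/2}.
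$$

They therefore satisfy Eq. (16).

### E. Long distances

It remains to bound the last term of Eq. (24). Write $P_Jw=s(p+v)$, with $s=\pm1$ and $v=|P_Jw|-p$. Both $v^2$ and $p|v|$ are at most $|Q_J|$, so $\|v\|_4\lesssim\mathcal A^{1/4}$ and $p\|v\|_2\lesssim\mathcal A^{1/2}$. Evaluated at $P_Jw$, the coefficients are

$$
\phi_1=s(-2p^3-\lambda p+3pv^2+v^3-\lambda v),\qquad\phi_2=\tfrac32Q_J,\qquad\phi_3=s(p+v).
$$

By Eq. (20), the terms containing $v$ or $Q_J$ contribute at most a constant times $\lambda^{1/2}\mathcal B^{3/4}+\lambda\mathcal A^{1/2}+\lambda^{3/2}\mathcal A^{1/4}$. What is left is the random-field energy of the Ising variables $s$,

$$
-(2p^3+\lambda p)\,\mathbb E[sY_1]+p\,\mathbb E[sY_3]. \tag{25}
$$

Let $n_w$ be the mean fraction of neighboring cells with opposite $s$. For such a pair, either the two values of $P_Jw$ differ by at least $p/2$, or $|Q_J|\ge3p^2/4$. The shift estimate preceding Eq. (21), together with Eq. (22), gives

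$$
p^4n_w\lesssim p^24^JD+\|Q_J\|_2^2\lesssim\mathcal A. \tag{26}
$$

Let $\mathcal P_n$ average over nested groups of $2^n\times2^n\times2^n$ cells. Joining pairs of cells by paths along the axes gives $\|s-\mathcal P_ns\|_1\lesssim2^nn_w$. Since $|s-\mathcal P_ns|\le2$, it follows that $\|s-\mathcal P_ns\|_\sigma\lesssim(2^nn_w)^{1/\sigma}$. Equation (20) gives $\|\mathcal P_nY_k\|_8\lesssim\lambda^{k/2}2^{-3n/2}$. Telescoping as in Eq. (24), we find

$$
|\mathbb E[sY_k]|\lesssim\lambda^{k/2}n_w^{1/\sigma}\sum_{n\ge0}2^{-n(3/2-1/\sigma)}+o(1),\qquad\sigma=\tfrac43\text{ or }4.
$$

The $o(1)$ comes from the largest groups that fit in the sample, and vanishes as $L\to\infty$. The series converges because the random-field energy of a region grows more slowly than its surface.

Take $\sigma=4/3$ for the term $p^3\,\mathbb E[sY_1]$ and $\sigma=4$ for the other two. By Eq. (26), expression (25) is bounded by a constant times $\lambda^{1/2}\mathcal A^{3/4}+\lambda^{3/2}\mathcal A^{1/4}+\lambda^2$ for large $L$. This proves Eq. (16) and Theorem 1. ∎

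The power $\Delta^4$ cannot be improved. Take $\theta=E_0=0$, $r>0$, and any solution of Eq. (8). It has $p^2+c=(m+r)/3\lesssim1$ and $c\gtrsim\Delta^2$. The energy gradient at $u=p+Z$ is $F=Y_3+3pY_2$, and

$$
\|F\|_2^2=6c^3+18p^2c^2\gtrsim r\Delta^4.
$$

Since $K$ is bounded and $\|F\|_4\lesssim\|F\|_2\lesssim1$, a step $-\varepsilon F$ with $0<\varepsilon<1$ lowers the energy by at least $(\varepsilon-C\varepsilon^2)\|F\|_2^2$. Thus $f_{\rm var}-f\gtrsim r\Delta^4$.

## IV. Results and Discussion

We first make the reference state explicit as $L\to\infty$. In Eq. (3), integrate over the polar angle and then over $|\mathbf q|$:

$$
\psi(m)=\frac1{8\pi\sqrt g}\int_0^1\frac{q^2\,dq}{(m+bq^2)^{3/2}}+O(1)=\alpha\ln\frac1m+O(1),\qquad\alpha=\frac1{16\pi\sqrt{gb^3}}.
$$

The Matsubara sum for $\eta_{\mathbf q}$ gives $\eta_{\mathbf q}(0)-\eta_{\mathbf q}(m)\le m\,\eta_{\mathbf q}(0)/(K_{\mathbf q}+m)$. With Eqs. (4) and (10), this implies

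$$
0\le\eta(0)-\eta(m)\lesssim\theta m\ln(2+1/m)\lesssim\lambda. \tag{27}
$$

Define the renormalized distance from the transition,

$$
\tau=r-3\eta(0)-3\alpha\Delta^2\ln(1/\Delta^2). \tag{28}
$$

Then $\rho=\tau+O[\lambda\ln(2m/\lambda)]$. Let $p_L$ be the largest root of the Landau equation $p_L^3-\tau p_L=E_0$. We have

$$
p=p_L+O(\sqrt\lambda). \tag{29}
$$

Indeed, if $m\lesssim\lambda$, both $p$ and $p_L$ are $O(\sqrt\lambda)$. If $m\gg\lambda$, the derivative $\partial p/\partial\rho=p/(2p^2+\nu)$ is $O(m^{-1/2})$ between $\rho$ and $\tau$.

### A. No applied electric field, $E_0=0$

#### 1. Phase boundary and structure factor

Equations (12), (20), and (29), with $\|v\|_4\lesssim\mathcal A^{1/4}$, give the exact polarization of a cell:

$$
\Big\|\,|P_Ju|-\sqrt{\max(\tau,0)}\,\Big\|_2\lesssim\sqrt\lambda. \tag{30}
$$

For $\tau\gg\lambda$, nearly all cells have polarization close to $\pm\sqrt\tau$. By Eq. (26), the density of walls between them is $n_w\lesssim(\lambda/\tau)^2$. For $\tau\ll-\lambda$, the cells carry only fluctuations of size $O(\sqrt\lambda)$. Polar order therefore sets in within the window $|\tau|\lesssim\lambda$.

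In the classical displacive limit, the window is centered on

$$
\frac{T_c}{T_c^0}=1-\frac{3\alpha\Delta^2}r\ln\frac1{\Delta^2}+O\Big(\frac1{\ln(1/r)}\Big), \tag{31}
$$

where $T_c^0$ solves $3\eta(0)=r$. At $T=0$ this gives

$$
\Delta_c^2=\frac r{3\alpha\,[\ln(1/r)+\ln\ln(1/r)+O(1)]}. \tag{32}
$$

These results hold for the Hamiltonian itself. The dipolar logarithm makes the shift of the boundary larger than the width of the window.

For the exact structure factor $S_{\mathbf q}$, the triangle inequality applied to $u_{\mathbf q}=X_{\mathbf q}+w_{\mathbf q}$ and Eq. (12) give

$$
\frac1N\sum_{\mathbf q\ne0}(K_{\mathbf q}+\nu)\big(\sqrt{S_{\mathbf q}}-\sqrt{C_{\mathbf q}}\big)^2\lesssim\lambda^2. \tag{33}
$$

With the same weight, the random-field intensity of the modes with $K_{\mathbf q}\asymp m$ is of order $\Delta^2m$. When $\lambda\asymp\Delta^2\ll m$, the line shape (6) is thus asymptotically exact in this integrated sense.

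#### 2. Stability of the paraelectric state

For $\Delta>0$, Eq. (8) always has a solution with $p=0$, whose mass satisfies $m_*+r=3c(m_*)$. At $\theta=0$,

$$
m_*=3\alpha\Delta^2\,W_0\big(e^{-\tau/3\alpha\Delta^2+O(1)}\big),
$$

where $W_0$ is the Lambert function. On the side $\tau\ll-\lambda$, Eq. (9) gives $0\le m-m_*\le\lambda$, and Theorem 1 confirms this branch. The essential singularity of Ref. [5] lies on the other side, $\tau\gg\lambda$, which we now examine.

Consider any state, classical or quantum and not necessarily Gaussian. At fixed disorder, let $y_i$ and $\eta_i$ be the mean and variance of $u_i$. Displacing the state by $\varepsilon\zeta_i$ changes neither its entropy nor its kinetic energy. A local minimum of the free energy must therefore satisfy

$$
(\zeta,K\zeta)+\sum_i\zeta_i^2(3y_i^2+3\eta_i-r)\ge0\quad\text{for all real }\zeta. \tag{34}
$$

We call a state obeying Eq. (34) *locally stable*. At $\theta=0$, this includes every local minimum of the potential energy, with $\eta_i=0$.

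Assume $\rho\ge\lambda$, so that $p^2=\rho\asymp m$. Put $w=y-Z$ and $D=\mathbb E[wKw]$. Thus $D$ is the gradient and dipolar energy left after the linear response to the random fields is removed. Let $I=J+I_0$, with $I_0$ a constant fixed below. Call a block of level $I$ *unpolarized* if $|P_Iy|<p/2$.

**Theorem 2.** *In every locally stable state, the mean fraction of unpolarized blocks satisfies*

$$
n_0\lesssim\frac\lambda{p^2}+\frac D{p^4}+\frac{\mathbb E\max(\eta_i-\eta,0)}{p^2}. \tag{35}
$$

*Proof.* Let $\ell=2^I$. In each block take $\chi=\chi_0(x/\ell,y/\ell,z/\ell^2)$, where $\chi_0$ is a fixed smooth bump supported inside the unit cube. Let $\zeta$ be its lattice derivative along $x$. The upper bound in Eq. (2) gives

$$
K_{\mathbf q}|\zeta_{\mathbf q}|^2\lesssim(|\mathbf q|^4+q_z^2)|\chi_{\mathbf q}|^2,
$$

so $(\zeta,K\zeta)\lesssim\ell^{-2}(\zeta,\zeta)$. Fix $I_0$ large enough that $(\zeta,K\zeta)\le p^2(\zeta,\zeta)/8$. Then $\ell\asymp1/p$.

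Define $G=\zeta^2/P_I\zeta^2$ on each block, and write $[F]=P_I(GF)$. The weight obeys $0\le G\lesssim1$ and $|G-P_jG|\lesssim2^j/\ell$. Put $c_Z=\Delta^2\psi(m)$. Since $r=p^2+3c_Z+3\eta$, Eq. (34) implies, in every block,

$$
3[y^2-c_Z]+3[\eta_i-\eta]\ge\tfrac78p^2. \tag{36}
$$

Write $y=Z+\bar w+\delta$, with $\bar w=P_Iw$. Then

$$
[y^2-c_Z]=\bar w^2+2\bar w\big([Z]+[\delta]\big)+[Z^2-c_Z]+2[Z\delta]+[\delta^2].
$$

In an unpolarized block, $|\bar w|<p/2+|P_IZ|$. Young's inequality then gives $3[y^2-c_Z]\le\frac{13}{16}p^2+CR$, where

$$
R=(P_IZ)^2+[Z]^2+\big|[Z^2-c_Z]\big|+[\delta^2]+\big|[Z\delta]\big|.
$$

By Eq. (36), such a block must have $CR+3[\eta_i-\eta]\ge p^2/16$.

The first three terms of $R$ have mean $\lesssim\lambda$ by Eq. (20). The fourth has mean $\lesssim D/p^2$ by Eq. (21). For the last, Eq. (21) and the bounds on $G$ give, for $j\le I$,

$$
\|G\delta-P_j(G\delta)\|_2\le\|G\delta-(P_jG)(P_j\delta)\|_2\lesssim2^jD^{1/2}.
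$$

Telescoping within each block as in Eq. (24), and using Eq. (18) for $Z$,

$$
\mathbb E\big|[Z\delta]\big|\lesssim D^{1/2}\sum_{j\le I}2^j\|P_jZ\|_2\lesssim\ell(\lambda D)^{1/2}\lesssim\lambda+D/p^2.
$$

Markov's inequality now gives Eq. (35). ∎

**Corollary.** *Let $\Delta>0$, and let $y_*=(K+m_*)^{-1}h$ and $\eta_*=\eta(m_*)$ describe the variational paraelectric state. There are constants $C_1,c_1>0$ such that, if $\rho\ge C_1\lambda$, every locally stable state satisfies*

$$
\mathbb E\big[(y-y_*)(K+p^2)(y-y_*)\big]+p^2\,\mathbb E|\eta_i-\eta_*|\ge c_1p^4. \tag{37}
$$

*Proof.* The function $x+r-3c(x)$ is increasing. It vanishes at $m_*$ and equals $m+p^2$ at $m$, so $m_*<m$. Equation (27) then gives $0\le\eta_*-\eta\lesssim\lambda$. For $w_*=y_*-Z$, Eq. (4) gives

$$
\mathbb E[w_*Kw_*]\le\frac{\Delta^2m^2}N\sum_{\mathbf q\ne0}\frac1{K_{\mathbf q}(K_{\mathbf q}+m)^2}\lesssim\lambda p^2.
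$$

Also, $\|w_*\|_2^2\le c(m_*)-c(m)=(m_*+p^2)/3\lesssim p^2$. Thus $P_Iy_*$ is a centered Gaussian of variance $\lesssim p^2$. The probability that $|P_Iy_*|<p/4$ is therefore at least a constant $c_0>0$.

Suppose the left side of Eq. (37) is at most $\varepsilon p^4$. Chebyshev's inequality gives $n_0\ge c_0-16\varepsilon$, whereas Theorem 2 gives $n_0\lesssim\lambda/p^2+\varepsilon$. These are incompatible when $\varepsilon$ and $\lambda/p^2$ are small enough. ∎

The distance in Eq. (37) is of the order of the full condensation energy, however weak the disorder. The state with the essential singularity is therefore not a small deformation of any metastable state. It is stable within the trial family because the condition $m_*>0$ enforces Eq. (34) only on average. Its displacement varies slowly, so a finite fraction of the crystal sits near the top of the double well and is locally unstable.

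Theorem 2 also excludes non-Gaussian substitutes. A state with a finite unpolarized fraction must have either a wall energy $D\gtrsim p^4$ or an excess thermal variance $\gtrsim p^2$. The second possibility is absent at $\theta=0$. States made of polar domains, with no net polarization, remain allowed.

#### 3. Cubic symmetry

The model of Ref. [7] has three components and the kernel $K_{\mathbf q}=b|\mathbf q|^2\mathbb 1+g\,\mathbf q\mathbf q^T/|\mathbf q|^2$. Its on-site potential is $-r|\mathbf u|^2/2$ plus a quartic form, whose Hessian is $\lesssim|\mathbf u|^2$. Constants may now depend on the quartic couplings. Take $\theta=E_0=0$ and $0<\Delta^2\ll r^{3/2}$.

In cubes of side $\ell\asymp r^{-1/2}$, use $\boldsymbol\zeta=(\nabla_y\chi,-\nabla_x\chi,0)$, with centered differences of a smooth bump. Since $|\mathbf q\cdot\boldsymbol\zeta_{\mathbf q}|\lesssim|\mathbf q|^4|\chi_{\mathbf q}|$, we can choose $\ell$ so that $(\boldsymbol\zeta,K\boldsymbol\zeta)\le r(\boldsymbol\zeta,\boldsymbol\zeta)/2$. Every local minimum then has $[|\mathbf u|^2]\gtrsim r$ in every cube.

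Let $\bar{\mathbf u}$ denote the cube average. For a small constant $c_2$, the fraction of cubes with $|\bar{\mathbf u}|^2<c_2r$ is consequently $\lesssim\|\mathbf u-\bar{\mathbf u}\|_2^2/r$.

The disordered state of Ref. [7] is $\mathbf y_*=(K+m_*)^{-1}\mathbf h$, with $m_*+r\asymp\|\mathbf y_*\|_2^2\lesssim\Delta^2/\sqrt{m_*}$. This forces $m_*\le r$, so $\bar{\mathbf y}_*$ is a centered Gaussian of variance $\lesssim r$. On the other hand,

$$
\|\mathbf y_*-\bar{\mathbf y}_*\|_2^2\lesssim\Delta^2\!\int d^3q\,\frac{\min(1,\ell^2q^2)}{q^4}\lesssim\frac{\Delta^2}{\sqrt r}\ll r.
$$

The comparison used in the corollary now shows that every local minimum has $\|\mathbf u-\mathbf y_*\|_2^2\gtrsim r$. The weak-disorder state of the cubic model is not metastable either.

### B. Applied electric field, $E_0>0$

We return to the uniaxial model and the equilibrium decomposition $u=X+w$. Equation (12) gives

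$$
\big\||w|-p\big\|_2^2\lesssim\min\Big(\lambda,\frac{\lambda^2}{p^2},\frac{\lambda^2}\nu\Big)\lesssim\frac{\lambda^2}m.
$$

Where $w<0$, we have $\nu(w-p)^2\ge4E_0|w|$. Hence $\mathbb E\max(-w,0)\lesssim\lambda^2/E_0$. Since $\mathbb EX=0$, the exact macroscopic polarization is

$$
\mathbb Eu=p+O\Big(\frac\lambda{\sqrt m}+\frac{\lambda^2}{E_0}\Big)=p_L+O\Big(\sqrt\lambda+\frac{\lambda^2}{E_0}\Big). \tag{38}
$$

For $\tau\gg\lambda$, any field $E_0\gg\lambda^2/\sqrt\tau$ fully poles the crystal in equilibrium. This threshold is smaller than the Landau field $\tau^{3/2}$ by a factor $(\lambda/\tau)^2$.

Since $p_L$ is continuous, any first-order transition at $E_0\ge\lambda^{3/2}$ has a polarization jump of at most $O(\sqrt\lambda)$. At $\theta=0$ and small $\Delta$, Eqs. (8) depend only on $\tau/\Delta^2$ and $E_0/\Delta^3$ after rescaling. The variational coexistence line and its end point therefore lie within the window, with a jump of exactly this order. Our bounds neither confirm nor exclude them.

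## V. Comparison to Experiments

The fit to PbTiO$_3$ in Ref. [5] gives $r\simeq2\times10^{-3}$, so $1/\ln(1/r)\simeq0.16$. We have not tracked the constants in the bounds, and our comparison is qualitative.

In zero field, Eq. (33) supports the use of Lorentzian plus squared-Lorentzian line shapes [3,6] away from the transition. The absence of polarization in PMN, however, cannot be attributed to a homogeneous paraelectric state supercooled far into the polar region. Within this model, the material may instead have disorder strong enough to remain in or above the critical window. It may also be frozen into polar domains, as proposed in Ref. [4].

In an applied field, Eq. (38) limits the size of any equilibrium jump. A larger jump observed on poling [2] would have to come from the removal of frozen domains or from couplings absent from Eq. (1), such as strain.

## VI. Conclusions

We have bounded the exact free energy of the uniaxial dipolar random-field model to within $O(\lambda^2)$, including thermal and quantum fluctuations. In the displacive limit, the bound determines the polarization, the structure factor, and the phase boundary of Eqs. (31) and (32).

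The metastable paraelectric state of the variational theory does not survive local stability analysis. Beyond a window of width $O(\lambda)$ around the phase boundary, every locally stable state lies a finite distance from it. At zero temperature and weak disorder, the same is true of the cubic model.

Two questions remain. We have not determined the order of the transition inside the window. We have also not proved spontaneous polarization as $E_0\to0$ at fixed disorder, since Eq. (38) establishes poling only for $E_0\gg\lambda^2/\sqrt\tau$.
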